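\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbf C}\newcommand{\RR}{\mathbf R}\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}\newcommand{\A}{\mathbf A}
\newcommand{\hf}{\tfrac12}\newcommand{\sg}[1]{{}^\sigma\!#1}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\sgn}{sgn}
\newtheorem{introtheorem}{Theorem}\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{On Period Relations for Artin Twists of Rankin--Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Pi$ be a regular algebraic cuspidal representation of $\GL(n+1)\times\GL(n)$ of balanced weight over a number field $F$ with $r$ real places. We show that $r+1$ periods account for all critical values of all twists of $\Pi$ by Artin representations induced from characters of towers of cyclic extensions of $F$. We assume only that the weight is regular, or that $F$ is itself such a tower over a totally real field. Central values are included without any non-vanishing hypothesis, and the base changes of $\Pi$ need not be cuspidal.
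\end{abstract}

\tableofcontents

\section*{Introduction}

Euler's evaluation of $\zeta(2k)$ was extended by Siegel and Klingen to abelian $L$-functions of totally real fields, and from there by Brauer induction to Artin $L$-functions. In the final result an Artin representation enters the period only through its dimension and its determinant. Deligne's Conjecture \cite{De} predicts a similar behaviour for the Artin twists of any motive, where the eigenvalues of the complex conjugations matter as well. Blasius \cite{Bl} transferred such predictions to automorphic $L$-functions.

Let $F$ be a number field with $r$ real places. Let $\Pi_1$, $\Pi_2$ be regular algebraic cuspidal representations of $\GL_{n+1}(\A_F)$ and $\GL_n(\A_F)$ whose weights are balanced. Write $\Pi$ for the pair, $L(s,\Pi)$ for its finite Rankin--Selberg $L$-function, and $m=n(n+1)/2$. For Hecke characters $\chi$ of finite order and critical points $\hf+k$, Januszewski \cite{Ja} obtained the relation
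\begin{equation}\label{eq:old}
L(\hf+k,\Pi\otimes\chi)\;\in\;(2\pi i)^{km[F:\QQ]}\,G(\chi)^m\,\Omega_{(-1)^k\sgn\chi}\cdot\QQ(\Pi,\chi)
\end{equation}
with $2^r$ periods $\Omega_\varepsilon$. In general he needed an archimedean conjecture (on which see now \cite{Ja2}) and a larger coefficient field. Li, Liu and Sun \cite{LLS} proved \eqref{eq:old} and its $\Aut(\CC)$-equivariance unconditionally.

These theorems give every field its own periods. To reach non-abelian twists one has to compare the periods of $\Pi$ with those of its base changes, and this is the purpose of the present paper.

Call $E/F$ a \emph{tower} if it is obtained by successive cyclic extensions. For a finite order Hecke character $\chi$ of $E$ put $\rho=\Ind_E^F\chi$. Then $L(s,\Pi\otimes\rho)=L(s,\Pi_E\otimes\chi)$, where $\Pi_E$ is the base change of \cite{AC}. For a real place $v$ of $F$, let $d_v(\rho,k)$ be the multiplicity of the eigenvalue $(-1)^{k+1}$ of a complex conjugation at $v$ in $\rho$. The weight of $\Pi$ is \emph{regular} if all its components are strictly dominant. Our main result is (cf.\ Theorem \ref{thm:main})

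\begin{introtheorem}\label{thm:A}
Assume that the weight of $\Pi$ is regular, or that $F$ is a tower over a totally real field. Then one can attach to $\Pi$, and to each of its $\Aut(\CC)$-conjugates, non-zero complex numbers $\Omega(\Pi)$ and $r_v(\Pi)$, $v$ real, with the following property. For every tower $E/F$, every $\rho=\Ind_E^F\chi$ and every critical point $\hf+k$, the number
$$
\mathcal L(k,\Pi,\rho)=\frac{L(\hf+k,\Pi\otimes\rho)}
{(2\pi i)^{km[F:\QQ]\dim\rho}\;G(\det\rho)^m\;\Omega(\Pi)^{\dim\rho}\prod_{v}r_v(\Pi)^{d_v(\rho,k)}}
$$
is algebraic. If $h$ denotes the odd part of $[E:F]$, then
$$
\sigma\big(\mathcal L(k,\Pi,\rho)\big)^h=\mathcal L(k,\sg\Pi,\sg\rho)^h\qquad\text{for all }\sigma\in\Aut(\CC).
$$
One may take $h=1$ if $E$ is totally imaginary, if $\rho$ has nilpotent image, or if $E$ is totally real and $\chi$ is totally even or totally odd.
\end{introtheorem}

A non-central critical point forces the weight to be regular, so no hypothesis remains at such points. For totally real fields, CM fields and solvable Galois extensions of $\QQ$, every balanced weight is allowed, including the trivial one. The theorem extends to direct sums. It therefore covers every $\rho$ whose image has an abelian normal subgroup with nilpotent quotient. For $E=F$ it shows that the $2^r$ periods in \eqref{eq:old} can be taken of the form $\Omega_\varepsilon=\Omega\prod_{\varepsilon_v=-1}r_v$.

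The base change of $\Pi_1$ need not be cuspidal, and then \cite{Ja,LLS} do not apply to it. Our second result removes this restriction (cf.\ Theorem \ref{thm:pure}).

\begin{introtheorem}\label{thm:B}
Let $F$ be any number field. Relation \eqref{eq:old} and its equivariance hold for all regular algebraic $\Pi_1,\Pi_2$ of balanced weight, each of which is a twist of an isobaric sum of unitary cuspidal representations.
\end{introtheorem}

Theorem \ref{thm:A} falls short of the full prediction in three respects. We do not treat arbitrary Artin representations, for which the necessary base change is not at our disposal. We cannot always remove the odd exponent $h$. Finally, we do not compare periods in irregular weight when $F$ is not a tower over a totally real field.

For $\GL(2)$, the use of Artin formalism to compare and to factor periods goes back to Hida \cite{Hi} and Blasius \cite{Bl}. Bouganis and Dokchitser \cite{BD} applied it to false Tate curve extensions, and Virdol \cite{Vi} to base changes of Hilbert modular forms. The periods of Hilbert modular forms were factored over the real places by Harris \cite{Ha} and Yoshida \cite{Yo}. For a factorization of a different kind, over CM fields, see \cite{Lin}.

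In Section \ref{sec:ms} we define modular symbols for two Eisenstein classes by a variant of the Manin--Drinfeld argument. This rests on the work of Jin, Liu and Sun \cite{JLS1,JLS2}; for the analytic theory of such periods see \cite{IY}. Section \ref{sec:nv} produces auxiliary representations of large rank with non-zero central values. Section \ref{sec:ind} refines induction in dimension zero \cite[\S1]{De2} so as to keep track of signatures. In Section \ref{sec:pr} we replace a central value that may vanish by auxiliary values, using cross ratios as introduced by Chen \cite{Ch}. We then return from large rank to rank $n$ by taking a third difference.

\section{Notation and setup}

\subsection{Characters and equivariance}

The \emph{signature} $\sgn\chi$ of a finite order Hecke character is the collection of its signs at the real places. Every signature is that of a character of order at most two. For an algebraic Hecke character $\chi$, let $G(\chi)$ be the Gau\ss{} sum of the Dirichlet character given by the finite order part of $\chi|_{\A_\QQ^\times}$. If $u_\sigma\in\widehat\ZZ^\times$ is the cyclotomic character of $\sigma\in\Aut(\CC)$, then
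\begin{equation}\label{eq:gauss}
\sigma(G(\chi))=\sg\chi(u_\sigma)\,G(\sg\chi).
\end{equation}
We regard all quantities as functions on the $\Aut(\CC)$-orbit of the representations and characters involved. A function $e$ is \emph{equivariant} if $\sigma(e(x))=e(\sg x)$. We write $a\sim b$ if $a=eb$ with $e$ equivariant. Thus $G(\chi\chi')\sim G(\chi)G(\chi')$, and
\begin{equation}\label{eq:det}
G(\det\Ind_E^F\chi)\sim G(\chi)\,G(\det\Ind_E^F1).
\end{equation}

Suppose we are given finitely many finite places $w$ of number fields and a finite subset of $\CC^\times$. Then there is a Dirichlet character $\theta$ of odd order, unramified below these places, such that $\theta(Nw)^{\pm1}$ and $\theta(Nw)^{\pm2}$ avoid the subset. Indeed, take $\theta$ of conductor $\ell^{t+1}$ and order $\ell^t$, with $\ell$ a large prime and $t\gg0$. We compose $\theta$ with the norm and call it a \emph{generic twist}.

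\subsection{Nested representations}

Let $X=X_1\boxplus\dots\boxplus X_t$ be an isobaric representation of $\GL_N(\A_E)$ with cuspidal summands $X_i$. We call $N$ its rank. The \emph{exponent} of $X_i$ is the real number $e$ for which $X_i|\cdot|^{-e}$ is unitary. We call $X$ \emph{pure} if all its summands have the same exponent.

At an embedding $\iota:E\to\CC$, the Langlands parameter restricts to $\CC^\times$ as a sum of characters $z^p\bar z^q$. These $(p,q)$ are the \emph{Hodge pairs} at $\iota$. A pair has \emph{position} $u=(p-q)/2$ and \emph{exponent} $e=(p+q)/2$. We order pairs by
$$
(p,q)\succ(p',q')\iff p>p'\text{ and }q<q'\iff u-u'>|e-e'|.
$$
We call $X$ \emph{nested} if its Hodge pairs at each $\iota$ form a strictly decreasing chain, and the numbers $p$ lie all in $\ZZ$ or all in $\hf+\ZZ$. This coset is the \emph{class} of $X$.

The summands of a nested $X$ are regular algebraic up to a twist by $|\cdot|^{1/2}$. By \cite{Cl}, the Hodge pairs of $X_i$ have the exponent of $X_i$, and the conjugates $\sg X_i$ exist. We let conjugation commute with twisting by $|\cdot|^{1/2}$. It preserves exponents and permutes the sets of numbers $p$ among the embeddings. Hence $\sg X$ is nested.

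A pair $(X,Y)$ of nested representations of ranks $N+1$, $N$ and of different classes is \emph{balanced} if at each $\iota$ their Hodge pairs form a chain
\begin{equation}\label{eq:chain}
c_1\succ c_2\succ\dots\succ c_{2N+1}
\end{equation}
whose odd terms belong to $X$ and whose even terms belong to $Y$. This condition is stable under $\Aut(\CC)$. The weight of $\Pi$ is balanced if $(\Pi_1,\Pi_2^\vee|\cdot|^{-k})$ is balanced for some $k\in\ZZ$. In that case it is balanced exactly for those $k$ with $\hf+k$ critical \cite[\S1.2]{LLS}. Regularity of the weight means that consecutive positions of $\Pi_1$, and of $\Pi_2$, differ by at least $2$.

We write $\Lambda$ for completed $L$-functions. For a balanced pair the Hodge pairs show that $X_i\not\cong Y_j|\cdot|^{\pm1/2}$, so $\Lambda(\hf,X_i\times Y_j^\vee)$ is finite. Exponents lie in $\hf\ZZ$. Hence \cite{JS,Sh} and the functional equation give
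\begin{equation}\label{eq:nonzero}
\Lambda(\hf,X_i\times Y_j^\vee)\ne0\quad\text{if $X_i$ and $Y_j$ have different exponents.}
\end{equation}
Base change and automorphic induction exist along towers and are compatible with local parameters \cite{AC,HT}. In particular they preserve exponents, and the $L$-functions obey Artin formalism.

\subsection{Betti--Whittaker periods}\label{sec:quoted}

We quote two results of Jin, Liu and Sun.

\medskip\noindent\textbf{(P1)} \cite[\S1]{JLS2} Let $X$ be nested of rank $N$ and class $\frac{N-1}2+\ZZ$. Let $I(X)$ be induced from its summands, ordered by decreasing exponent. Eisenstein series realize $I(X)$ as a globally generic space of automorphic forms. Its local components are standard modules, which we identify with their Whittaker models.

The component $I(X)_\infty$ is irreducible and has cohomology with coefficients in an algebraic representation $V_X$. Let $b_N$ be the lowest degree of this cohomology. If $N$ is even, each character $\varepsilon$ of $\pi_0(E_\infty^\times)$ occurs once in degree $b_N$. If $N$ is odd, exactly one occurs, and it occurs once. There are generators $\kappa_{X,\varepsilon}$ of these lines and periods $\Omega_\varepsilon(X)\in\CC^\times$ with the following property. For $W\in I(X)_f$, let $\omega_X(W)$ be the closed automorphic differential form with Whittaker coefficient $\Omega_\varepsilon(X)^{-1}\kappa_{X,\varepsilon}\otimes W$. Then in Betti cohomology
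$$
\sigma[\omega_X(W)]=[\omega_{\sg X}(\sg W)],\qquad
\sg W(g):=\sigma\big(W(\mathrm{diag}(u_\sigma^{1-N},\dots,u_\sigma^{-1},1)g)\big).
$$

Now let $X$, $Y$ have ranks $N+1$, $N$ and different classes. Twisting both by $|\cdot|^{1/2}$ if necessary, we may apply (P1) to $X$ and $Y^\vee$. The \emph{sign} $\delta$ of $(X,Y)$ is the character that occurs for the one of odd rank. It is invariant under $\Aut(\CC)$. At a real place it depends only on the \emph{middle character}, that is, the one-dimensional summand of the parameter, and it changes when this character is twisted by the sign character.

Put $H=\GL_N\subset G=\GL_{N+1}$ and $m=N(N+1)/2$. Let $\chi$ have finite order and let $(X,Y|\cdot|^{-k})$ be balanced. Using opposite additive characters for $X$ and $Y^\vee$, let $e_v(W,W')$ be the value at $s=\hf+k$ of the entire function
$$
L(s,X_v\times Y_v^\vee\otimes\chi_v)^{-1}\int_{U_H(E_v)\backslash H(E_v)}W(h)W'(h)\,\chi_v(\det h)|\det h|^{s-1/2}\,dh .
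$$
Here $U_H$ is the upper unipotent subgroup. The branching law gives an $H$-map $\xi_k:V_X\otimes V_{Y^\vee}\to\bigotimes_\iota\det^k$, a tensor product of maps defined over $\QQ$. The sum $b_{N+1}+b_N$ is the dimension of the symmetric space of $H(E_\infty)$. So $\xi_k\otimes e_\infty$ turns $\kappa_{X,\varepsilon_1}\cup\kappa_{Y^\vee,\varepsilon_2}$ into a number $\wp$.

\medskip\noindent\textbf{(P2)} \cite[Theorem 1.6]{JLS1} Put $\varepsilon=(-1)^k\sgn\chi$. With the normalizations of loc.\ cit., and for characters $\varepsilon_1,\varepsilon_2$ determined by $\delta$ and $\varepsilon$,
$$
\wp=\pm\, i^{-km[E:\QQ]}\,\zeta(X)\,\zeta'(Y)\,c .
$$
Here $\zeta(X)$ and $\zeta'(Y)$ are fourth roots of unity, $c\neq0$ depends only on $(E,N,\delta,\varepsilon)$, and the sign depends only on $(E,N,k)$.

\section{Modular symbols for Eisenstein classes}\label{sec:ms}

\subsection{Separated pairs}

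We call a balanced pair $(X,Y)$ \emph{separated} if the following holds for every summand $X_i$ and both signs. There is a finite place, unramified for $X$ and $Y$, at which the multiset of Satake parameters of $X_i|\cdot|^{\pm1/2}$ is not contained in that of $Y$. This is automatic if $X$ is cuspidal. It can always be achieved by a generic twist of $X$ or of $Y$.

\begin{lemma}\label{lem:sep}
Suppose that distinct exponents of $Y$ differ by at least $2$, and that none of them differs from an exponent of $X$ by $\pm\hf$. Then $(X,Y)$ is separated.
\end{lemma}

\begin{proof}
For a cuspidal representation of exponent $e$, the numbers $-\log|\alpha|/\log Nv$ attached to its Satake parameters $\alpha$ have mean $e$ and lie in $(e-\hf,e+\hf)$ \cite{JS}. Let $e$ be the exponent of $X_i|\cdot|^{\pm1/2}$. Its parameters can only occur in summands of $Y$ of exponent $e+\hf$ or $e-\hf$, and at most one of these exponents occurs. Containment would put all the above numbers strictly on one side of their mean.
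\end{proof}

\begin{theorem}\label{thm:ms}
Fix $E$, $N$, $\delta$ and $\varepsilon$. There are non-zero functions $P(X)$ and $Q(Y)$ such that
\begin{equation}\label{eq:ms}
\Lambda(\hf+k,X\times Y^\vee\otimes\chi)\;\sim\; i^{km[E:\QQ]}\,G(\chi)^m\,P(X)\,Q(Y)
\end{equation}
whenever $(X,Y)$ has sign $\delta$, $(-1)^k\sgn\chi=\varepsilon$, and $(X,Y\chi^{-1}|\cdot|^{-k})$ is balanced and separated.
\end{theorem}

\begin{proof}
We normalize the classes as in Section \ref{sec:quoted}, put $Y'=Y\chi^{-1}|\cdot|^{-k}$, and fix $\sigma\in\Aut(\CC)$.

\emph{Step 1: a Hecke operator on $H$.} Let $S$ be a finite set of places witnessing separation. The Satake parameters for $\GL_N$ that contain a given multiset form a Zariski closed set. So there is an element $z$ of the spherical Hecke algebra of $H(E_S)$ which is non-zero on $Y'_S$, and which vanishes on every parameter containing that of some $X_{i,S}|\cdot|^{\pm1/2}$. Call a smooth $H(E_S)$-module \emph{negligible} if $z$ is locally nilpotent on its spherical vectors. This property passes to subquotients and extensions.

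For $1\le a\le N$ let $Q_a\subset G$ be the standard parabolic subgroup of type $(a,N+1-a)$. Let $\mathcal Q$ consist of the $Q_a$ and their transposes. For $Q\in\mathcal Q$, the group $Q\cap H$ is parabolic in $H$ with Levi factor $\GL_a\times\GL_{N-a}$. On $\GL_a$ the modulus characters of $Q$ and $Q\cap H$ differ by $|\det|^{\pm1}$. We claim:

\smallskip
$(*)$ \emph{Let $M$ be a subquotient of a space of automorphic forms on the Levi factor of $Q$, such that $\Ind_Q^GM$ has the cuspidal support of $X$. Then the restrictions of the functions in $\Ind_Q^GM$ to $Q(E_S)H(E_S)G(\A_E^S)$ form a negligible module.}
\smallskip

Indeed, at $S$ this module is induced from $Q\cap H$, and $z$ acts through the spherical Hecke algebra of $\GL_a\times\GL_{N-a}$. The generalized eigenvalues on the first factor are those of non-empty partial sums of $X|\cdot|^{\pm1/2}$. The image of $z$ lies in the ideal generated by each of the corresponding maximal ideals, which proves $(*)$. Applying $\sigma$ to the values of $z$ gives an element $\sg z$ with the same properties for $\sg X$ and $\sg Y'$.

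Choose pure tensors $W\in I(X)_f$ and $W'\in I(Y^\vee)_f$ such that $W$ and $W'\chi$ are spherical at $S$ and $e_f(W,W'):=\prod_{v\nmid\infty}e_v(W_v,W'_v)\neq0$. This is possible for standard modules \cite[\S9]{JPSS}. By $H$-equivariance $e_f(z^tW,W')\ne0$ for every $t$. Put $\omega=\omega_X(z^tW)$. By $(*)$, for large $t$ the coefficients $\Phi$ of $\omega$ have constant terms satisfying
\begin{equation}\label{eq:ct}
\Phi_Q=0\quad\text{on }Q(E_S)H(E_S)G(\A_E^S),\qquad Q\in\mathcal Q.
\end{equation}

\emph{Step 2: a relative class.} Let $\overline{\mathcal X}$ be the Borel--Serre compactification of the adelic locally symmetric space $\mathcal X$ of $G$. Write $\bar e(Q)$ for the closed face attached to $Q$. Let $Z_Q\subset\overline{\mathcal X}$ be the image of $\bar e(Q)\times Q(E_S)H(E_S)G(\A_{E,f}^S)$, and put $Z=\bigcup_{Q\in\mathcal Q}Z_Q$. This set is closed and stable under $H(E_S)\times G(\A^S_{E,f})$. At each neat level it is a union of closed faces. Cohomology is understood with coefficients in $V_X$, as a direct limit over levels.

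In a corner chart, let $t_1,\dots,t_l\to\infty$ be the coordinates given by the simple roots. Consider the complex $\mathcal C$ of forms whose coefficients, and each of their derivatives, are for every $B$
$$
O\Big(\prod_{i\in I}t_i^{-B}\prod_{i\notin I}t_i^{C}\Big)\quad\text{for some }C.
$$
Here $I$ indexes the faces $t_i=\infty$ that belong to $Z$. These forms are the sections of a complex of fine sheaves. Outside $Z$ it resolves the local system \cite[\S7]{Bo}. At a point of $Z$ its stalk is acyclic, because integration from $t_i=\infty$, for one $i\in I$, is a contracting homotopy. Hence $\mathcal C$ computes $H^\bullet(\overline{\mathcal X},Z)$, and so does its subcomplex of forms vanishing near $Z$.

An automorphic form differs from its constant term along a maximal parabolic subgroup by a function that decreases rapidly in the corresponding root \cite[I.2.10]{MW}. So \eqref{eq:ct} gives $\omega\in\mathcal C$. We obtain a class $[\omega]_Z\in H^b(\overline{\mathcal X},Z)$, where $b=b_{N+1}$.

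\emph{Step 3: rationality.} Consider the generalized eigenspace of $X$ in $H^\bullet(Z)$, for the spherical Hecke operators at almost all places outside $S$. We show that it is negligible. By the Mayer--Vietoris spectral sequence it suffices to treat an intersection of some of the $Z_Q$. Such an intersection is the part of the closed boundary stratum of a parabolic subgroup $Q'\subset Q$, $Q\in\mathcal Q$, lying over a closed $H(E_S)$-stable subset of $Q'(E_S)\backslash Q(E_S)H(E_S)$.

The cohomology of the whole stratum is induced from $Q'(\A_{E,f})$. The inducing module is built from the cohomology of the Levi factor with algebraic coefficients, hence from automorphic forms \cite[Theorem 18]{Fr}. On our eigenspace these have the cuspidal support of $X$ \cite{JS}. The cohomology of the intersection is obtained by restricting induced functions to the closed subset. Induction in stages and $(*)$ prove the claim.

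Put $\omega^\sigma=\omega_{\sg X}((\sg z)^t\,\sg W)$. By (P1), the class $\sigma[\omega]_Z-[\omega^\sigma]_Z$ vanishes in $H^b(\mathcal X)$. So it comes from a spherical vector in the generalized eigenspace of $\sg X$ in $H^{b-1}(Z)$. After increasing $t$ we therefore have
\begin{equation}\label{eq:rel}
\sigma[\omega]_Z=[\omega^\sigma]_Z .
\end{equation}

\emph{Step 4: the modular symbol.} Let $K_H^0$ be the connected maximal compact subgroup of $H(E_\infty)$. Fix an invariant orientation of $\mathcal Y=H(E)\backslash H(\A_E)/K_H^0$, and let $j:\mathcal Y\to\mathcal X$ be the natural map.

On a Siegel set of $H$ the split torus component is $(a_1,\dots,a_N)$, in decreasing order up to constants. Inserting $1$ at its place in this sequence puts the image in a Siegel set of $G$, for a Borel subgroup containing that of $H$. Every maximal parabolic subgroup containing this Borel subgroup is $H(E)$-conjugate to a member of $\mathcal Q$. Moreover, all $a_i^{\pm1}$ are bounded by a power of the largest simple root. Consequently $j^*$ maps $\mathcal C$ to rapidly decreasing forms, and maps forms vanishing near $Z$ to compactly supported forms.

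The form $\omega'=\omega_{Y^\vee}(W')$ is closed and of moderate growth. View $\chi|\det|^k$ as a flat section of the local system $\bigotimes_\iota\det^{-k}$, and put
$$
\mathcal M=\int_{\mathcal Y}\xi_k(j^*\omega\wedge\omega')\cdot\chi|\det|^k ,
$$
using a rational Haar measure on $H(\A_{E,f})$. By Step 2, $\omega=\omega_0+d\eta$ with $\eta\in\mathcal C$ and $\omega_0$ vanishing near $Z$. By Stokes' theorem $d\eta$ does not contribute. So $\mathcal M$ is the topological pairing of $[\omega']$ with the image of $[\omega]_Z$ in $H^b_c(\mathcal Y)$. By \eqref{eq:rel} and (P1), $\sigma(\mathcal M)$ is the same integral for the conjugate data.

The mirabolic subgroup of $G$ lies in $Q_aH$ for each $a$. By \eqref{eq:ct}, each $\Phi$ is therefore cuspidal on it and has the usual expansion $\Phi(h)=\sum_{\gamma\in U_H(E)\backslash H(E)}W_\Phi(\gamma h)$. After inserting $|\det|^s$, the integral $\mathcal M$ is entire in $s$, and it unfolds for $\mathrm{Re}\,s\gg0$. Hence
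$$
\mathcal M=C\,\frac{\Lambda(\hf+k,X\times Y^\vee\otimes\chi)\;\wp\;e_f(z^tW,W')}{\Omega_{\varepsilon_1}(X)\,\Omega_{\varepsilon_2}(Y^\vee)},
$$
where $C\ne0$ depends only on $E$ and $N$.

At a finite place the zeta integrals are Laurent series in $Nv^{1/2-s}$ whose coefficients are finite sums, and the $L$-factor is the normalized generator of the ideal they span. Let $\lambda$ be the central character of $Y^\vee$. Translating $h$ by $\mathrm{diag}(u_\sigma^{-N},\dots,u_\sigma^{-1})$, which has determinant $u_\sigma^{-m}$, gives
$$
e_f(\sg W,\sg W')=\sg(\lambda\chi^m)(u_\sigma)\;\sigma\big(e_f(W,W')\big)
$$
for all $W,W'$, the left side being formed with $\sg\chi$. By \eqref{eq:gauss} and (P2), the theorem holds with
$P(X)=\Omega_{\varepsilon_1}(X)/(Cc\,\zeta(X))$ and $Q(Y)=\Omega_{\varepsilon_2}(Y^\vee)G(\lambda)/\zeta'(Y)$.
\end{proof}

\subsection{Pure pairs}

\begin{theorem}\label{thm:pure}
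If $X$ and $Y$ are pure, Theorem \ref{thm:ms} holds without the separation hypothesis.
\end{theorem}

\begin{proof}
Put $Y'=Y\chi^{-1}|\cdot|^{-k}$. By Lemma \ref{lem:sep} we may assume that the exponents of $X$ and $Y'$ differ by $\pm\hf$. Then $\Lambda_{ij}(\theta)=\Lambda(\hf,X_i\times Y_j'^\vee\otimes\theta)$ is non-zero for every $\theta$ of finite order, by \eqref{eq:nonzero}.

By strong multiplicity one there is, for each $(i,j)$, an unramified place $v_{ij}$ where the Satake multiset of $Y_j'$ differs from those of $X_i|\cdot|^{\pm1/2}$. Choose a generic twist $\theta$ whose powers $\theta^{\pm1},\theta^{\pm2}$ avoid at these places all quotients of a parameter of $X|\cdot|^{\pm1/2}$ by one of $Y'$. Fix $(i,j)$ and consider the four balanced pairs $(X^\flat,Y^\flat)$ with
$$
X^\flat\in\Big\{\theta X,\ X_i\boxplus\mathop{\boxplus}_{i'\ne i}\theta X_{i'}\Big\},\qquad
Y^\flat\in\Big\{\theta^{-1}Y',\ Y'_j\boxplus\mathop{\boxplus}_{j'\ne j}\theta^{-1}Y'_{j'}\Big\}.
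$$
They have the same sign. At $v_{ij}$, a common parameter of $X^\flat|\cdot|^{\pm1/2}$ and $Y^\flat$ must belong to the untwisted summands $X_i$ and $Y_j'$. So the four pairs are separated if $\mathrm{rk}\,X_i\ge\mathrm{rk}\,Y_j'$. The cross ratio of the four relations \eqref{eq:ms} then reads
\begin{equation}\label{eq:second}
\Lambda_{ij}(1)\,\Lambda_{ij}(\theta^2)\sim\Lambda_{ij}(\theta)^2 .
\end{equation}

If $\mathrm{rk}\,X_i<\mathrm{rk}\,Y_j'$, use instead the pairs $(Y^{\flat\vee}\boxplus A,\,X^{\flat\vee})$. Here $A$ is the base change to $E$ of a representation of $\GL_2(\A_\QQ)$ induced from $\QQ(i)$. We give it the class of $Y$, an exponent at distance $3$ from that of $X^\vee$, and two very large opposite positions. These pairs are balanced and separated. The factors involving $A$ cancel in the cross ratio, and \eqref{eq:second} follows again.

Now multiply \eqref{eq:second} over all $(i,j)$. Since \eqref{eq:ms} holds for $\chi\theta$ and $\chi\theta^2$, it holds for $\chi$.
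\end{proof}

For a balanced pair, $X\otimes Y^\vee$ has no Hodge pair $(p,p)$. So its archimedean $L$-factor is a product of $m[E:\QQ]$ factors $\Gamma_\CC$ and is unchanged by finite order twists. At critical points it lies in
\begin{equation}\label{eq:gamma}
(2\pi)^{c_0-km[E:\QQ]}\,\QQ^\times .
\end{equation}
For pure $X,Y$ the constant $c_0$ depends only on the multiset of all Hodge pairs of $X\otimes Y^\vee$, which is invariant under $\Aut(\CC)$. This proves Theorem \ref{thm:B}.

\section{Non-vanishing of central values}\label{sec:nv}

The following argument is in the spirit of the Burger--Sarnak method as used in \cite{Pr}.

\begin{proposition}\label{prop:nv}
Let $K$ be a CM field (resp.\ a totally real field). Let $\mathcal T$ be a finite non-empty set of unitary cuspidal representations of general linear groups over $K$, tempered at infinity. Then there are $d\geq1$ and $B>0$ with the following property.

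For each $\iota:K\to\CC$ let $\mathfrak p^\iota$ be a set of $2d$ (resp.\ $2d+1$) numbers at mutual distance at least $B$, with $\mathfrak p^{\bar\iota}=-\mathfrak p^\iota$. Suppose that these numbers lie all in $\ZZ$ or all in $\hf+\ZZ$. Then there is a nested $\Psi$, pure of exponent $0$ and with positions $\mathfrak p^\iota$, such that
$$
\Lambda(\hf,\Psi\times T)\neq0\qquad\text{for all }T\in\mathcal T.
$$
For totally real $K$, the middle characters of $\Psi$ may be taken trivial.
\end{proposition}

\begin{proof}
Let $\tau=\boxplus_{T\in\mathcal T}T$ and let $d$ be its rank. Let $K_0$ be the maximal totally real subfield of $K$, and let $\mathbf G$ be the quasi-split group $\mathrm U(d,d)$ (resp.\ $\mathrm{Sp}_{2d}$) over $K_0$. Discrete series of $\mathbf G_\infty$ have parameters of class $\hf+\ZZ$ (resp.\ of class $\ZZ$, with middle character $\sgn^d$). Twisting $\Psi$ and $\mathcal T$ oppositely by a fixed unitary character, we are reduced to producing $\Psi$ with such parameters. After a further generic twist, no member of $\mathcal T$ is the conjugate dual of a member of $\mathcal T$.

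Let $\vartheta_\phi$ be the theta series of the Weil representation $\varpi$ on $\mathcal S(\A_K^d)$. Let $\mathcal E_f(s)$ be the Eisenstein series unitarily induced from $\tau|\cdot|^s$ on the Siegel parabolic subgroup $\mathbf P=\GL_d\ltimes\mathbf N$. We twist it by the inverse of the Weil factor, so that $\vartheta_\phi\,\mathcal E_f(s)$ is a function on $\mathbf G(\A_{K_0})$; metaplectic covers are suppressed from the notation. Write $\mathcal I$ for the induced representation at $s=0$, where $\mathcal E_f$ is holomorphic. On $\mathbf G_\infty$ all the functions $\vartheta_\phi\,\mathcal E_f(0)$ are $O(\|g\|^C)$, with $C$ fixed.

\emph{Step 1: the archimedean places.} Put $\xi=(0,\dots,0,1)$. As a unitary representation of $\mathbf P_\infty$, $\varpi_\infty$ is induced from the product of $\mathbf N$ and the mirabolic stabilizer of $\xi$. The restriction of the tempered representation $\tau_\infty$ to this mirabolic group is induced from a generic character \cite[I, \S3]{JS}. Induction in stages gives
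$$
\varpi_\infty\,\widehat\otimes\,\mathcal I_\infty\;\cong\;L^2(\mathbf U_\infty\backslash\mathbf G_\infty,\psi),
$$
with $\mathbf U$ maximal unipotent and $\psi$ generic. Every discrete series packet has a $\psi$-generic member \cite{Vo}, and this member occurs discretely on the right \cite[Chapter 15]{Wa}. Choose it so that its dual $\pi_\infty$ has the prescribed parameter. Then there are a matrix coefficient $\beta$ of $\pi_\infty$ and vectors $\phi_\infty,f_\infty$, all finite under a maximal compact subgroup, with
$$
w=\int_{\mathbf G_\infty}\beta(g)\;\varpi(g)\phi_\infty\otimes\mathcal I(g)f_\infty\,dg\neq0 .
$$
If $B$ is large, $\beta(g)\|g\|^C$ is integrable \cite{Mi}.

\emph{Step 2: a Poincar\'e series.} Complete $f_\infty$ to a non-zero pure tensor $f$. Complete $\phi_\infty$ by the characteristic function of a neighbourhood of $\xi$ that contains no other $\zeta\xi$ with $\zeta\in K$, $\zeta\bar\zeta=1$. Put
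$$
\Theta(x,y)=\int_{\mathbf G_\infty}\beta(g)\,\vartheta_\phi(xg)\,\mathcal E_f(0)(yg)\,dg .
$$
Suppose that $\Theta=0$. In $x$, take the Fourier coefficient along $\mathbf N$ attached to $\xi$. In $y$, take the constant term and project to the inducing cuspidal datum. Since this datum has trivial stabilizer in the Weyl group, we get
$$
\int\beta(g)\,(\varpi(xg)\phi_\infty)(\xi)\,f_\infty(yg)\,dg=0\qquad(x,y\in\mathbf G_\infty).
$$
This says $w=0$, a contradiction.

The function $\Theta$ is continuous and left invariant under $\mathbf G(K_0)^2$, and $\mathbf G(K_0)$ is dense in $\mathbf G_\infty$. So $\Theta$ is non-zero at a pair of finite adelic points. Translating $\phi$ and $f$, we may assume $\Theta(1,1)\ne0$.

For a small compact open subgroup $U$, the series $\sum_{\gamma\in\mathbf G(K_0)}(\beta\otimes1_U)(\gamma g)$ is a bounded automorphic form generating copies of $\pi_\infty$. It is therefore cuspidal \cite{Wa2}. Its integral against $\vartheta_\phi\,\mathcal E_f(0)$ is $\mathrm{vol}(U)\Theta(1,1)$. Hence some cuspidal $\pi$ with archimedean component $\pi_\infty$ contains a form $\varphi$ with $\int\varphi\,\vartheta_\phi\,\mathcal E_f(0)\neq0$.

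\emph{Step 3: the $L$-value.} We use the Rankin--Selberg theory of these integrals \cite{GRS,MS}. It shows that $\pi$ is globally generic and that, for factorizable data and large $S$,
$$
\int\varphi\,\vartheta_\phi\,\mathcal E_f(s)=\frac{L^S(s+\hf,\pi\times\tau)}{L^S(2s+1,\tau,R)}
\prod_{v\in S}\int_{\mathbf U_v\backslash\mathbf G_v}W_{\varphi_v}(g)\,(\varpi(g)\phi_v)(\xi)\,W_{f_v,s}(g)\,dg .
$$
Here $R$ is an Asai representation (resp.\ the symmetric square). The denominator does not vanish at $s=0$ \cite{Sh}.

By \cite{CKPSS,KK}, $\pi$ lifts to an isobaric sum $\Psi$ of conjugate self-dual unitary cuspidal representations, compatibly with the archimedean parameters. Moreover $\pi_v$ is tempered if $\Psi_v$ is. The summands of $\Psi$ are regular algebraic up to twist, hence everywhere tempered \cite{Ca}.

Since $\tau_v$ is unitary and generic, its exponents are bounded by some $\alpha<\hf$. In Iwasawa coordinates the local integrand is therefore bounded, up to logarithms, by
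$$
\prod_{i\le d}|t_i|^{1/2+\mathrm{Re}\,s}\,|t_i/t_d|^{-\alpha}
$$
times a Schwartz function of $(t_1/t_2,\dots,t_{d-1}/t_d,t_d)$. So the local integrals are holomorphic for $\mathrm{Re}\,s>\alpha-\hf$. It follows that $L^S(\hf,\Psi\times\tau)\neq0$. No $L^S(s,\Psi\times T)$ has a pole at $\hf$, and local factors have no zeros. The proposition follows.
\end{proof}

\section{Induction and signatures}\label{sec:ind}

Let $\mathcal R(F)$ be the group of virtual Artin representations generated by the $\Ind_E^F\chi$ with $E/F$ a tower. Let $\mathcal A(F)$ be the subgroup generated by the characters of $F$. Let $\mathcal N(F)$ be the subgroup generated by the elements
$$
\Ind_E^F(\chi-\chi'),\qquad E/F\text{ a tower},\quad\sgn\chi=\sgn\chi' .
$$
We write $\equiv$ for congruence modulo $\mathcal N$. It is preserved by induction along towers and by twisting with characters. Congruent elements have the same \emph{type}, that is, the same dimension and the same numbers $d_v(\cdot,0)$. Let $\eta_v$ be a quadratic character that is odd exactly at the real place $v$.

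\begin{proposition}\label{prop:ind}
Let $\rho=\Ind_E^F\chi$, and let $h$ be as in Theorem \ref{thm:A}, including the cases where $h=1$ is allowed. Then
$$
h\rho\equiv h\Big(\dim\rho+\sum_v d_v(\rho,0)(\eta_v-1)\Big).
$$
\end{proposition}

\begin{proof}
Let $[\Sigma]$ be the class of a character of $F$ that is odd exactly on the set $\Sigma$. For $v\notin\Sigma$ take a quadratic $\eta$ of class $[\Sigma\cup\{v\}]$, with field $F'$. The restriction of $\eta_v$ to $F'$ is totally even, so $\eta_v+\eta_v\eta\equiv1+\eta$. Thus
$$
[v]+[\Sigma]=[\emptyset]+[\Sigma\cup\{v\}].
$$
Hence $1$ and the $\eta_v$ generate $\mathcal A(F)$ modulo $\mathcal N(F)$, and elements of $\mathcal A(F)$ of the same type are congruent. It remains to show that $h\rho\in\mathcal A(F)+\mathcal N(F)$.

For the general value of $h$ we use induction along the tower. We may assume that $E/F$ is cyclic of prime degree $\ell$. By the above we may assume $\chi=\eta_w$ for a real place $w\mid v$, since $\Ind_E^F1\in\mathcal A(F)$.

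If $\ell$ is odd, the sum of the conjugates of $\eta_w$ has the type of $\eta_v|_E+\ell-1$. So $\ell\rho\equiv\Ind_E^F(\eta_v|_E+\ell-1)\in\mathcal A(F)$.

If $\ell=2$, the image of $\rho$ is dihedral of order $8$. Hence $\rho=\Ind_{E'}^F\chi'$, where $E'$ is the fixed field of the cyclic subgroup of order $4$. No complex conjugation maps to $-1$, since $\eta_w$ is odd at only one place. So $\chi'$ is totally even, and $\rho\equiv\Ind_{E'}^F1\in\mathcal A(F)$.

Suppose that $E$ is totally imaginary, and let $F'/F$ be the first step of the tower. By induction $\Ind_E^{F'}\chi$ is congruent to an element of $\mathcal A(F')$. Every complex conjugation at a real place has trace zero on this element. So it has the type of an element restricted from $\mathcal A(F)$, and inducing the latter gives an element of $\mathcal A(F)$.

If $E$ is totally real, all characters of the steps of the tower are totally even, so $\Ind_E^F1\equiv[E:F]$. This settles totally even $\chi$, and by twisting totally odd $\chi$. For the same reason, a representation with nilpotent image of odd order is congruent to its dimension. An irreducible representation with nilpotent image has the form $\Ind_{F'}^F(\chi'\otimes\rho')$, with $\rho'$ of this kind and $F'/F$ a tower of $2$-power degree. This settles the nilpotent case.
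\end{proof}

\section{Period relations}\label{sec:pr}

\begin{theorem}\label{thm:main}
Theorem \ref{thm:A} holds, more generally, for all pure regular algebraic $\Pi_1,\Pi_2$ of balanced weight.
\end{theorem}

Since $d_v(\rho,k+1)=\dim\rho-d_v(\rho,k)$, the assertion is unaffected by twisting $\Pi_2$ by an integral power of $|\cdot|$. We may thus assume that $\hf$ is critical, and that it is non-central unless it is the only critical point. Put $X_0=\Pi_1$ and $Y_0=\Pi_2^\vee$.

\subsection{Reduction to relations among Artin representations}

Let $\nu=\sum a_i(E_i,\chi_i)$ be a formal integral combination, and put $\rho_i=\Ind_{E_i}^F\chi_i$. For a pair $(X,Y)$ over $F$ put
$$
\Lambda_\nu(X,Y)=\prod_i\Lambda(\hf,X_{E_i}\times Y_{E_i}^\vee\otimes\chi_i)^{a_i},\qquad G_\nu=\prod_iG(\det\rho_i)^{a_i},
$$
provided that the factors are non-zero.

\begin{proposition}\label{prop:key}
Assume the hypothesis of Theorem \ref{thm:A}. If $\sum a_i\rho_i\in\mathcal N(F)$ and $\Lambda(\hf,\Pi\otimes\rho_i)\ne0$ for all $i$, then $\Lambda_\nu(X_0,Y_0)\sim G_\nu^m$.
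\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition \ref{prop:key}]
Let $\mathcal P$ be the group of $\CC^\times$-valued functions on the orbit of $\Pi$, modulo the equivariant ones. It is divisible. By Theorem \ref{thm:pure} and \eqref{eq:det} there are elements $P_{E,\varepsilon}\in\mathcal P$ with
\begin{equation}\label{eq:PE}
\Lambda(\hf+k,\Pi\otimes\rho)\sim i^{km[E:\QQ]}\,G(\det\rho)^m\,P_{E,(-1)^k\sgn\chi}.
\end{equation}
Consider the $\rho=\Ind_E^F\chi$ with $\Lambda(\hf,\Pi\otimes\rho)\neq0$. By Proposition \ref{prop:key}, the rule $\rho\mapsto P_{E,\sgn\chi}$ defines a homomorphism on the subgroup of $\mathcal R(F)/\mathcal N(F)$ that they generate. Extend it to a homomorphism $\mathbf p:\mathcal R(F)/\mathcal N(F)\to\mathcal P$. Let $\Omega_0$ represent $\mathbf p(1)$ and let $r_v$ represent $\mathbf p(\eta_v-1)$.

If the left side of \eqref{eq:PE} vanishes, so do its conjugates, and there is nothing to prove. Otherwise let $\eta$ be a totally odd character of $F$. Then $\Lambda(\hf,\Pi\otimes\rho\eta^k)\neq0$, either because $k=0$ or by \eqref{eq:nonzero}. Proposition \ref{prop:ind}, applied to $\rho\eta^k$, gives in $\mathcal P$
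$$
P_{E,(-1)^k\sgn\chi}^{\,h}=\mathbf p(\rho\eta^k)^h=\Big(\Omega_0^{\dim\rho}\prod_vr_v^{d_v(\rho,k)}\Big)^h .
$$
The archimedean factor of $\Pi\otimes\rho$ is that of $\Pi$ raised to the power $\dim\rho$. By \eqref{eq:gamma}, $\mathcal L(k,\Pi,\rho)^h$ is equivariant for $\Omega=(2\pi)^{-c_0}\Omega_0$. In particular it lies in the number field $\QQ(\Pi,\rho)$.
\end{proof}

We turn to the proof of Proposition \ref{prop:key}. Write
\begin{equation}\label{eq:null}
\sum a_i\rho_i=\sum_j b_j\Ind_{E_j'}^F(\chi_j'-\chi_j''),\qquad\sgn\chi_j'=\sgn\chi_j''.
\end{equation}
Let $\mathcal D$ be the finite set of all pairs $(E,\chi)$ occurring on either side.

All balanced pairs $(X,Y)$ below are pure, or are such that $(X_E,Y_E\chi^{-1})$ is separated for every $(E,\chi)\in\mathcal D$. So \eqref{eq:ms} applies to them. Put $m(X,Y)=\hf\,\mathrm{rk}X\cdot\mathrm{rk}Y$. For fixed ranks and fixed sign, \eqref{eq:ms} and \eqref{eq:det} give non-zero functions $P_\nu,Q_\nu$ with
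\begin{equation}\label{eq:split}
\Lambda_\nu(X,Y)\sim G_\nu^{m(X,Y)}P_\nu(X)\,Q_\nu(Y).
\end{equation}
Call $(X,Y)$ \emph{good} if $\Lambda(\hf,X_E\times Y_E^\vee\otimes\chi)\neq0$ for all $(E,\chi)\in\mathcal D$. For a good pair we may evaluate $\Lambda_\nu$ on the right side of \eqref{eq:null}, where the periods cancel term by term. Thus
\begin{equation}\label{eq:good}
P_\nu(X)\,Q_\nu(Y)\sim1\qquad\text{if $(X,Y)$ is good.}
\end{equation}
If $\hf$ is non-central, then $(X_0,Y_0)$ is good by \eqref{eq:nonzero}, and we are done. From now on $\hf$ is central. After a common twist, $X_0$ and $Y_0$ have exponent $0$.

\subsection{Elementary representations}

Let $F_1$ be the largest subfield of $F$ that is CM or totally real. All conjugates of $X_0$ and $Y_0$ are pure of exponent $0$. So composing $\iota$ with any complex conjugation of $\overline\QQ$ negates the set of positions at $\iota$. The products of two complex conjugations topologically generate the Galois group of $\overline\QQ$ over the compositum of all CM fields. Hence the positions depend only on $\iota|_{F_1}$.

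If $F_1$ is CM, we fix a CM type and describe Hodge pairs only at the embeddings above it; the others follow by conjugation. Any Hodge pairs of one class and one exponent, one for each element of the CM type, belong to a Hecke character of $F_1$.

If $F_1$ is totally real, all chains below are symmetric under $(p,q)\mapsto(q,p)$. Two symmetric pairs are realized by induction from $F_1(i)$. The member of $(X_0,Y_0)$ of odd rank has class $\ZZ$. A middle pair $(p,p)$ is realized by a Hecke character of $F$, with arbitrary signs at the real places.

We call isobaric sums of these representations, base changed to $F$, \emph{elementary}.

\subsection{Regular weight}

We first construct an elementary $Y'$ such that $(X_0,Y')$ is good. Between consecutive positions $x>x'$ of $X_0$, insert the pair with position $x-1$ and exponent $\hf$. This gives a chain because $x-x'\ge2$. If $F_1$ is totally real, do this only for $x'\geq0$ and complete by symmetry. A gap with $x'=-x$ may remain. Then $x\in\hf+\ZZ$, so $x\ge\frac32$, and we insert the pair $(1,1)$. In the same way we construct $X'$ for $Y_0$, giving its two outer pairs very large positions and exponent $3$.

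Here and below, middle characters are chosen so that the sign remains that of $(X_0,Y_0)$. Each new elementary representation is twisted generically to ensure separation. The two members of each pair have no exponent in common, so $(X_0,Y')$ and $(X',Y_0)$ are good by \eqref{eq:nonzero}.

Fix a very large integer $B$ and a \emph{standard} chain \eqref{eq:chain} with $N=n$ and with the classes of $X_0,Y_0$. Its $j$-th term has position within $\hf$ of $(n+1-j)B$, and exponent $3$ for odd $j$ and $-3$ for even $j$.

Start from $(X_0,Y')$. For $j=1,\dots,n+1$ in turn, replace $c_j$ and $c_{2n+2-j}$ by the standard terms. Each step preserves the chain and affects only one member of the pair, which we replace by an elementary representation with the new Hodge pairs. The two members never have an exponent in common, so all these pairs are good. By \eqref{eq:good}, neither $P_\nu$ nor $Q_\nu$ changes along the way, up to $\sim$. We end with a pair $(X^a,Y^a)$ having the standard chain, and $P_\nu(X_0)\sim P_\nu(X^a)$.

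Starting from $(X',Y_0)$ we likewise reach $(X^b,Y^b)$ with $Q_\nu(Y_0)\sim Q_\nu(Y^b)$. The pair $(X^a,Y^b)$ is pure and good. Hence $P_\nu(X_0)Q_\nu(Y_0)\sim1$, and \eqref{eq:split} proves Proposition \ref{prop:key} in regular weight.

\subsection{Arbitrary weight}

Now let $F$ be a tower over a totally real field. Then $F/F_1$ is a tower as well.

Choose numbers $u_1<u_2<\cdots$ with gaps at least $10$, such that $u_1$ exceeds the absolute values of all positions of $X_0$ and $Y_0$ by at least $10$. Take $u_t$ in the class of $X_0$ for even $t$, and in that of $Y_0$ for odd $t$. We call $\pm u_{2j}$ the \emph{$X$-slots} and $\pm u_{2j-1}$ the \emph{$Y$-slots} of the \emph{block} $j$.

Let $A_j$ be elementary with positions $\pm u_{2j}$ and exponent $2$. Let $B_j$ be elementary with positions $\pm u_{2j-1}$ and exponent $-2$. For a finite set $J$ of blocks, the representations
$$
X_J=X_0\boxplus\mathop{\boxplus}_{j\in J}A_j,\qquad Y_J=Y_0\boxplus\mathop{\boxplus}_{j\in J}B_j
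$$
form a balanced pair. It is separated by Lemma \ref{lem:sep}. By \eqref{eq:nonzero} and the hypothesis on $\nu$, the number $\Lambda_\nu(X_J,Y_J)$ is defined and non-zero.

\begin{lemma}\label{lem:large}
There is a finite set $J_0$ of blocks, disjoint from any given finite set, such that $\Lambda_\nu(X_J,Y_J)\sim G_\nu^{m(X_J,Y_J)}$ for all $J\supseteq J_0$.
\end{lemma}

\begin{proof}
We construct a nested $\Psi$ over $F$, pure of exponent $0$, with three properties. Its positions are those of $X_0$ together with finitely many $X$-slots. If $X_0$ has middle characters, then $\Psi$ has the same ones. Finally,
\begin{equation}\label{eq:psi}
\Lambda(\hf,\Psi_E\times Y_{0,E}^\vee\otimes\chi)\ne0\qquad\text{for all }(E,\chi)\in\mathcal D .
\end{equation}
Let $\mathcal T$ consist of the cuspidal summands of the automorphic inductions of the $Y_{0,E}^\vee\otimes\chi$ to $F_1$.

Suppose that $F_1$ is CM. For each $i$ apply Proposition \ref{prop:nv} to $\mathcal T$, letting $\mathfrak p^\iota$ consist of the $i$-th position of $X_0$ and of $2d-1$ positive $X$-slots. We take the slots far out, far apart, and disjoint for different $i$. Let $\Psi$ be the base change to $F$ of the sum of the resulting representations.

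Suppose that $F_1$ is totally real. For each positive position of $X_0$ argue in the same way over $F_1(i)$, with the base change of $\mathcal T$, and induce to $F_1$. If the position $0$ occurs, choose a finite order character $\eta$ of $F$ whose components at the real places are the middle characters of $X_0$. Apply the totally real case of Proposition \ref{prop:nv}, with $\chi\eta$ in place of $\chi$ in the definition of $\mathcal T$, and twist the base change of the result by $\eta$. Let $\Psi$ be the sum over $F$ of all these representations.

In both cases \eqref{eq:psi} holds by Artin formalism. Having fixed $\Psi$, we construct in the same way $\Psi'$, with the positions and middle characters of $Y_0$ and with further positions in $Y$-slots, such that
$$
\Lambda(\hf,(X_0\boxplus\Psi)_E\times\Psi_E'^\vee\otimes\chi)\ne0\qquad\text{for all }(E,\chi)\in\mathcal D .
$$
Let $J_0$ be the set of blocks used, and let $J\supseteq J_0$. Fill the unused $X$-slots of $J$ by elementary summands of exponent $2$, and add them to $\Psi$ to get $X'$. Obtain $Y'$ from $\Psi'$ in the same way, with exponent $-2$.

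The pairs $(X',Y_J)$, $(X_J,Y')$ and $(X',Y')$ are balanced and have the sign of $(X_J,Y_J)$. They are separated by Lemma \ref{lem:sep}, and they are good by construction and \eqref{eq:nonzero}. Three applications of \eqref{eq:good} give $P_\nu(X_J)Q_\nu(Y_J)\sim1$. Now apply \eqref{eq:split}.
\end{proof}

Choose three disjoint sets $J_1,J_2,J_3$ as in Lemma \ref{lem:large}. For $I\subseteq\{1,2,3\}$ put $J_I=\bigcup_{i\in I}J_i$. The functions $\Lambda_\nu(X,Y)$ and $m(X,Y)$ are multiplicative, resp.\ additive, in each variable, and a pair of summands involves at most two of the three sets. So the third difference vanishes:
$$
\prod_{I\subseteq\{1,2,3\}}\Big(\Lambda_\nu(X_{J_I},Y_{J_I})\,G_\nu^{-m(X_{J_I},Y_{J_I})}\Big)^{(-1)^{|I|}}=1 .
$$
The same identity holds for all conjugates. The seven factors with $I\ne\emptyset$ are equivariant by Lemma \ref{lem:large}. Hence so is the factor with $I=\emptyset$. This completes the proof of Proposition \ref{prop:key} and of Theorem \ref{thm:main}.\qed

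\section{Deligne's Conjecture}

Assume that $\Pi$ corresponds to a motive $M$ of rank $2m$ over $F$, with the expected Hodge types and with $L(s,M)=L(s+\hf,\Pi)$. We recall how its periods behave under twists (cf.\ \cite{Bl}).

Since the weight is balanced, the quotient of $M_{\rm dR}$ that enters Deligne's period has rank $m$ at every embedding. Fix bases of this quotient and of the de Rham realization of $\rho$. The period matrix of $M\otimes\rho$ then splits into blocks indexed by the archimedean places.

At a real place $v$ the block has determinant $(c_v^+)^{\dim\rho-d}(c_v^-)^{d}\,\delta_v(\rho)^m$, where $d=d_v(\rho,0)$. At a complex place it has determinant $c_v^{\dim\rho}(\delta_\iota(\rho)\delta_{\bar\iota}(\rho))^m$. Here $c_v^\pm$ and $c_v$ depend only on $M$, and $\delta_\iota(\rho)$ is the period determinant of $\rho$ at $\iota$. Restriction of scalars to $\QQ$ contributes a constant to the power $\dim\rho$, and $\prod_\iota\delta_\iota(\rho)\sim G(\det\rho)$ by \cite[\S6]{De}.

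Thus Deligne's period of $M(k)\otimes\rho$ has exactly the shape of the denominator in Theorem \ref{thm:A}, with $c_v^-/c_v^+$ in place of $r_v$.

\begin{corollary}
In the situation of Theorem \ref{thm:A}, suppose that Deligne's Conjecture holds for $r+1$ non-zero critical values $L(\hf+k,\Pi\otimes\chi)$, with $\chi$ a character of $F$, whose signatures $(-1)^k\sgn\chi$ run through those with at most one negative entry. Then it holds for $M(k)\otimes\rho$, for all $k$ and $\rho$ as in Theorem \ref{thm:A}, after raising both sides to the power $h$.
\end{corollary}

\begin{proof}
The given values identify $\Omega$ and the $r_v$ with their motivic counterparts, up to equivariant factors.
\end{proof}

\end{document}
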